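\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\edges}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Clusters of 2--quad type solutions and non-separating surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo and Tillmann on closed 3--manifolds whose triangulations support a cluster of three 2--quad type solutions to Haken's equations. The Neumann--Zagier form and a four-colouring of the faces replace their classification of squares and tetrahedra.
\end{abstract}

\keywords{3--manifold, triangulation, normal surface, Neumann--Zagier form}

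\maketitle

\section{Introduction}

Luo \cite{Luo13, Luo11} studies a triangulated closed 3--manifold by maximising volume on its space of circle-valued angle structures. Combined with a theorem of Futer and Gu\'eritaud, his work produces either a solution to the generalised Thurston equation or a \emph{cluster of three 2--quad type solutions}. The latter consists of real solutions $x_1, x_2, x_3$ to Haken's normal surface equations, not necessarily distinct and each with at most two non-zero quadrilateral coordinates, such that $x_i(q_i)\neq 0$ for the three quadrilateral types $q_1,q_2,q_3$ of some tetrahedron. Luo conjectured that for minimal triangulations of irreducible manifolds the alternative also holds with the ordinary Thurston equation; Guo \cite{Guo} has recently given a counterexample with two tetrahedra.

The topological meaning of a cluster was determined by Luo and Tillmann. This paper gives a new proof of their result. The terms in its statement are recalled in Section~\ref{sec:faces}.

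\begin{thm}[Luo--Tillmann \cite{LT}]\label{thm:main}
Let $M$ be a closed, orientable 3--manifold. Suppose that a triangulation of $M$ is minimal, or is both face-pair-reduced and face-generic, and that it supports a cluster of three 2--quad type solutions. Then at least one of the following holds:
\begin{enumerate}
\item $M$ is reducible;
\item $M$ is toroidal;
\item $M$ is Seifert fibred;
\item $M$ contains a non-orientable surface of genus 3.
\end{enumerate}
\end{thm}

The proof in \cite{LT}, which is the only one we know of, sorts twisted squares into seven types and tetrahedra into eleven. It then lists thirteen configurations of two squares and three of three squares, and eliminates the possible clusters by type and orientation.

Two observations make this enumeration unnecessary. First, the Neumann--Zagier form vanishes on each pair of solutions. Applied to the members of a cluster, this shows that either one member has all its quadrilaterals in a single tetrahedron, or the whole cluster lies in two tetrahedra with opposite orientations (Proposition~\ref{pro:cluster}). Second, if all surfaces of Euler characteristic at least $-1$ separate, then in the latter case two members of the cluster colour the faces of the triangulation with four colours. Each colour appears once on each of the two tetrahedra, and the two faces so matched have the same boundary. A short calculation then shows that the two tetrahedra make up all of $M.$ The single-tetrahedron case is the same argument with two colours. The outcome is Theorem~\ref{thm:cluster} in Section~\ref{sec:clusters}, from which Theorem~\ref{thm:main} follows.

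The ingredients have the following origins. The form is due to Neumann and Zagier \cite{NZ}, and its vanishing follows from their work and the basis of solutions found by Kang and Rubinstein \cite{KR}; see \cite[\S\S2--3]{Luo11}. Tillmann \cite{Til} interprets it as an intersection number on the vertex links, so it is an algebraic counterpart of the arguments with curves on links in \cite{LT}. The surface built in Lemma~\ref{lem:colouring} is a uniform version of the capped and surgery 2--square surfaces of \cite{LT}. What is new here is the application of the form to a cluster, and the colouring argument.

No result of \cite{LT} is used, and neither is geometrisation. We quote two published facts, on which \cite{LT} also relies: the list of manifolds having a triangulation with at most two tetrahedra, and Burton's restrictions on faces in minimal triangulations. They serve only to deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:cluster}.

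\section{Faces and words in triangulations}
\label{sec:faces}

This section isolates the one property of the triangulations in Theorem~\ref{thm:main} that the proof requires.

\subsection{Triangulations and labels}

Throughout, $M$ is a closed, connected, oriented 3--manifold. A triangulation presents $M$ as a finite disjoint union of oriented 3--simplices whose 2--simplices are paired by orientation reversing affine maps. The images in $M$ of 1--, 2-- and 3--simplices are \emph{edges}, \emph{faces} and \emph{tetrahedra}. The triangulation is \emph{minimal} if no triangulation of $M$ has fewer tetrahedra.

Label the vertices of each 3--simplex $0,1,2,3$ in accordance with its orientation. Its 2--simplices, ordered so as to carry the boundary orientation, are
\begin{equation}\label{eq:faces}
F_0=123,\qquad F_1=032,\qquad F_2=301,\qquad F_3=210.
\end{equation}
Let $\edges$ be the set of edges of $M,$ regarded as the basis of $\Z^\edges,$ and let $e_{ij}=e_{ji}\in\edges$ be the image of the 1--simplex $ij.$ For $\{i,j,k\}=\{1,2,3\},$ let $q_i$ be the quadrilateral type disjoint from $0i$ and $jk,$ and put
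\[
E_i=e_{0i}+e_{jk},\qquad \beta(q_i)=E_j+E_k.
\]
So $E_i$ is the sum of the two edges that $q_i$ faces, and $\beta(q_i)$ is the sum of the four edges at its corners. The indices of $q_i$ and $E_i$ are read modulo 3.

An even permutation of the labels preserves the cyclic order $q_1,q_2,q_3,$ which we call \emph{positive}, and an odd permutation reverses it. The double transpositions fix each $q_i,$ and take $F_0$ to $F_1,$ $F_2$ and $F_3.$

\subsection{Small and minimal triangulations}

The first fact we quote is the beginning of the census of closed 3--manifolds.

\begin{pro}[see \cite{Mat}]\label{pro:census}
If $M$ is irreducible and has a triangulation with at most two tetrahedra, then $M$ is $S^3,$ a lens space or $S^3/Q_8.$ In particular, $M$ is Seifert fibred.
\end{pro}

Fix an orientation of each edge of $M.$ Reading along the sides $ij,$ $jk,$ $ki$ of an ordered 2--simplex $F=ijk$ gives its \emph{word}, which has three letters of the form $e^{\pm1}$ with $e\in\edges.$ The corresponding signed sum is $\partial F\in\Z^\edges.$ The words of a face are those obtained from the six orderings of its corners.

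A face is a \emph{triangle} if its three edges are distinct. It is a \emph{M\"obius band} if it has a word $aab,$ where $a$ and $b$ are letters belonging to distinct edges. A \emph{two-face cone} is a pair of distinct faces having words $abc$ and $abd,$ where again $a$ and $b$ belong to distinct edges. In other words, it is a disc made of two triangles sharing two sides, mapped to $M$ so that the triangles go to distinct faces and the shared sides go to distinct edges.

In the terminology of \cite{LT}, a triangulation is \emph{face-generic} if every face is a triangle or a M\"obius band, and no tetrahedron has more than two M\"obius faces. It is \emph{face-pair-reduced} if, whenever the disc just described is mapped combinatorially to two distinct faces, the shared sides go to the same edge and the faces are M\"obius bands with distinct boundary edges. In particular, a face-pair-reduced triangulation has no two-face cone.

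The second fact we quote is the orientable case of \cite[Lemmas 2.5, 2.7 and 2.8]{Bur04}; these lemmas are restated in \cite[\S3]{Bur07}.

\begin{pro}[Burton]\label{pro:burton}
Suppose $M$ is irreducible and has a minimal triangulation with at least three tetrahedra. Then every face is a triangle or a M\"obius band, and there is no two-face cone.
\end{pro}

\subsection{Faces with equal boundaries}

\begin{defn}[word-reduced]
A triangulation is \emph{word-reduced} if
\begin{enumerate}
\item[(W1)] no word of a face contains both a letter and its inverse, and
\item[(W2)] no two distinct faces have a word in common.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:word-reduced}
If every face is a triangle or a M\"obius band and there is no two-face cone, then the triangulation is word-reduced.
\end{lem}

\begin{proof}
Triangles and M\"obius bands satisfy (W1). Each of their words has a cyclic rotation whose first two letters belong to distinct edges, so two distinct faces with a common word would form a two-face cone.
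\end{proof}

\begin{lem}\label{lem:swap}
Let $F$ and $G$ be ordered 2--simplices in a word-reduced triangulation, with $\partial F=\partial G.$
\begin{enumerate}
\item The word of $G$ is a permutation of the word of $F.$
\item If $F$ and $G$ map to distinct faces, then the three edges of $F$ are distinct, and the two words differ by a transposition.
\end{enumerate}
\end{lem}

\begin{proof}
By (W1), there is no cancellation in $\partial F$ or $\partial G,$ which gives (1). If the faces are distinct, then by (W2) no cyclic rotation takes one word to the other, so the permutation is a transposition. If two edges of $F$ were equal, then the corresponding letters would be equal by (W1). Composing with the interchange of these letters would turn the transposition into a cyclic rotation.
\end{proof}

\section{Squares and colourings}
\label{sec:colourings}

A \emph{colouring} assigns a colour to each face of $M.$ Equivalently, it colours the 2--simplices so that paired 2--simplices agree. A 3--simplex is \emph{monochrome} if its four 2--simplices have the same colour.

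\begin{lem}\label{lem:balance}
Fix a colouring and a colour. Then $\sum \partial F=0,$ where $F$ runs over the 2--simplices of that colour in the 3--simplices that are not monochrome, each taken with the boundary orientation.
\end{lem}

\begin{proof}
The sum over all 2--simplices of that colour is zero, since paired 2--simplices cancel. A monochrome 3--simplex contributes zero to this sum.
\end{proof}

The quadrilateral type $q_i$ divides the 2--simplices of its 3--simplex into two \emph{halves}, $\{F_0,F_i\}$ and $\{F_j,F_k\}.$ The members of a half share a 1--simplex disjoint from $q_i.$ (The halves lie on the two sides of the twisted square that \cite{LT} associates with $q_i$.)

\begin{lem}\label{lem:colouring}
Suppose that every closed, connected, embedded surface with $\chi\ge -1$ separates $M.$ Let $X$ consist of one quadrilateral type, or of two in distinct tetrahedra, and suppose that $\sum_{q\in X}\beta(q)\equiv 0 \pmod 2.$ Then there is a colouring by $\Z_2$ in which, for each $q\in X,$ one half of $q$ has colour $0$ and the other has colour $1,$ and all remaining 3--simplices are monochrome.
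\end{lem}

\begin{proof}
Choose a half of each $q\in X,$ and let $Y$ be the resulting set of at most four 2--simplices. Let $Z$ be the set of faces having exactly one pre-image in $Y.$ The six sides of a half of $q$ add up to $\beta(q)$ modulo 2. Hence each edge of $M$ occurs an even number of times among the sides of members of $Y,$ and so also among the sides of members of $Z.$

We resolve $Z$ into an embedded surface. Remove a small ball around each vertex. Along each edge, an even number of sheets of $Z$ come together; join them in neighbouring pairs and pull the pairs apart. Then cap off the boundary curves with disjoint discs in the balls. The result is a closed, embedded, possibly empty surface $S,$ which agrees with $Z$ away from the 1--skeleton. A component of $S$ made from $n$ faces has $3n/2$ joins and $v\ge1$ caps. As $n\le4,$ its Euler characteristic is
\[
n-\tfrac{3n}{2}+v\ \ge\ -1.
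\]
So each component of $S$ separates $M.$

Choose one side of each component. For a 3--simplex $\rho,$ let $u(\rho)\in\Z_2$ be the parity of the number of chosen sides containing its barycentre. Then $u$ changes across a face precisely when that face is in $Z.$ Give the 2--simplex $F$ of $\rho$ the colour $u(\rho)+1$ if $F\in Y,$ and the colour $u(\rho)$ otherwise. By the definition of $Z,$ paired 2--simplices receive the same colour, and this is the required colouring.
\end{proof}

\section{Pairs of solutions to Haken's equations}
\label{sec:form}

In this section the triangulation is arbitrary. Let $x$ assign a real number to each of the quadrilateral types $q_1,q_2,q_3$ and triangle types $t_0,\ldots,t_3$ of every 3--simplex, where $t_i$ cuts off the vertex $i.$ The \emph{arc coordinate} of $x$ at the corner $i$ of the 2--simplex $ijk$ is $x(t_i)+x(q),$ where $q$ is the quadrilateral type disjoint from $jk.$ \emph{Haken's equations} say that the face pairings preserve arc coordinates. A \emph{solution} is any real solution to these equations.

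For $u,v\in\RR^3,$ put
\[
\langle u,v\rangle=\sum_{i=1}^3 (u_iv_{i+1}-u_{i+1}v_i)=\sum_{i=1}^3 u_i(v_{i+1}-v_{i-1}).
\]
This form is preserved by cyclic permutations of the coordinates, changes sign under transpositions, and vanishes if either argument is a multiple of $(1,1,1).$ For a 3--simplex $\sigma,$ write $x_\sigma=(x(q_1),x(q_2),x(q_3)).$ The \emph{Neumann--Zagier form} is
\[
\omega(x,y)=\sum_\sigma\langle x_\sigma,y_\sigma\rangle.
\]
The next lemma and its corollary are known \cite{NZ, KR, Til, Tol}; we include direct proofs.

\begin{lem}\label{lem:isotropic}
If $x$ and $y$ are solutions, then $\omega(x,y)=0.$
\end{lem}

\begin{proof}
For each 2--simplex $F,$ ordered as in \eqref{eq:faces}, let $x_F, y_F\in\RR^3$ list the arc coordinates at its corners. Face pairings preserve arc coordinates and reverse orientation, so $\sum_F\langle x_F,y_F\rangle=0.$ It therefore suffices to show that the four 2--simplices of $\sigma$ contribute $4\langle x_\sigma,y_\sigma\rangle$ to this sum.

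In each of the orderings \eqref{eq:faces}, the three corners are cut off by $q_1,q_2,q_3$ in this order. So for $F=ijk$ we have $x_F=x_\sigma+u_F$ with $u_F=(x(t_i),x(t_j),x(t_k)),$ and likewise $y_F=y_\sigma+v_F.$ Each vertex occurs once in each position in \eqref{eq:faces}. Hence $\sum u_F$ and $\sum v_F$ are multiples of $(1,1,1),$ and the mixed terms add up to zero. Finally, $\langle u_F,v_F\rangle$ is the sum of $x(t_m)y(t_n)-x(t_n)y(t_m)$ over the directed sides $mn$ of $F.$ Each 1--simplex of $\sigma$ is traversed once in each direction, so these terms cancel as well.
\end{proof}

\begin{cor}[$Q$--matching equations]\label{cor:Q}
Every solution $x$ satisfies
\[
\sum_\sigma\sum_{i=1}^3 x(q_i)\,(E_{i+1}-E_{i-1})=0\quad\text{in }\RR^\edges,
\]
where $q_i$ and $E_i$ are taken in $\sigma.$
\end{cor}

\begin{proof}
Fix $e\in\edges,$ and let $[ij]$ be $1$ if $e_{ij}=e$ and $0$ otherwise. In every 3--simplex, put $y(t_i)=-\sum_{j\ne i}[ij],$ and let $y(q_i)$ be the coefficient of $e$ in $E_i.$ The arc coordinate of $y$ at the corner $i$ of $ijk$ is $[jk]-[ij]-[ik].$ This is preserved by the face pairings, so $y$ is a solution (the \emph{edge solution} of \cite{KR}). The coefficient of $e$ in the displayed sum is $\omega(x,y)=0.$
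\end{proof}

\begin{pro}\label{pro:cluster}
Suppose there is a cluster $x_1,x_2,x_3$ with $x_i(q_i)\ne0,$ where $q_i$ and $E_i$ are taken in the tetrahedron $\sigma.$ Then one of the following holds.
\begin{enumerate}
\item The vectors $E_1,E_2,E_3$ are linearly dependent, and $\beta(q_i)\equiv0\pmod 2$ for some $i.$
\item There are a tetrahedron $\tau\neq\sigma,$ with quadrilateral types $p_1,p_2,p_3$ listed in the negative cyclic order, and a sign $s=\pm1,$ such that
\begin{equation}\label{eq:cluster}
E_1-sE'_1=E_2-sE'_2=E_3-sE'_3.
\end{equation}
Here $E'_i$ is the sum of the two edges that $p_i$ faces.
\end{enumerate}
\end{pro}

\begin{proof}
First suppose that some member $x$ of the cluster has all its non-zero quadrilateral coordinates in $\sigma.$ Then $x_\sigma$ has both a zero and a non-zero entry, so Corollary~\ref{cor:Q} gives a non-trivial relation $\sum n_iE_i=0$ with $\sum n_i=0.$ Since the $E_i$ are integral, there is such a relation in which the $n_i$ are integers without a common factor. Exactly two of them are then odd, so $E_j+E_k\equiv0 \pmod 2$ for some $j\neq k.$ This is (1).

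Otherwise, after scaling, the quadrilateral part of each $x_i$ is $q_i+s_ip_i,$ where $s_i\ne0$ and the quadrilateral type $p_i$ is not in $\sigma.$ By Lemma~\ref{lem:isotropic},
\[
0=\omega(x_i,x_{i+1})=1+s_is_{i+1}\,\omega(p_i,p_{i+1})\qquad(i=1,2,3).
\]
Thus $\omega(p_i,p_{i+1})\ne0$ for each $i,$ which means that $p_1,p_2,p_3$ are the three quadrilateral types of one tetrahedron $\tau.$ Moreover, $\omega(p_i,p_{i+1})=\varepsilon$ for each $i,$ where $\varepsilon=\pm1$ is the sign of their cyclic order. From $s_1s_2=s_2s_3=s_3s_1=-\varepsilon,$ we see that the $s_i$ have a common value $s$ with $s^2=-\varepsilon.$ Hence $\varepsilon=-1$ and $s=\pm1.$ Corollary~\ref{cor:Q} for $x_i$ now reads $E_{i+1}-E_{i-1}=s(E'_{i+1}-E'_{i-1}),$ which gives \eqref{eq:cluster}.
\end{proof}

\section{Clusters in word-reduced triangulations}
\label{sec:clusters}

The results of the last three sections combine to give the following.

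\begin{thm}\label{thm:cluster}
Suppose the closed, orientable 3--manifold $M$ has a word-reduced triangulation with at least three tetrahedra, which supports a cluster of three 2--quad type solutions. Then $M$ contains a closed, connected, non-separating surface $S$ with $\chi(S)\ge-1.$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:cluster}]
Assume that $M$ is irreducible and contains no incompressible torus. By Proposition~\ref{pro:census}, we may also assume that there are at least three tetrahedra. The hypotheses of Lemma~\ref{lem:word-reduced} hold by Proposition~\ref{pro:burton} if the triangulation is minimal, and by definition if it is face-pair-reduced and face-generic. So Theorem~\ref{thm:cluster} provides a non-separating surface $S$ with $\chi(S)\ge -1.$

Since $M$ is irreducible, $S$ is not a sphere. Nor is it a torus, since this would compress to a non-separating sphere. Hence $S$ is non-orientable of genus 1, 2 or 3. Genus 3 is conclusion (4). For genus 1, irreducibility gives $M=\RR P^3,$ which is Seifert fibred.

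For genus 2, a regular neighbourhood $N$ of $S$ is the twisted $I$--bundle over the Klein bottle. The torus $\partial N$ is incompressible in $N,$ so it compresses outside $N.$ The resulting sphere bounds a ball, and this ball cannot contain a Klein bottle. So $M$ is the union of $N$ and a solid torus. Now $N$ has two Seifert fibrations with distinct fibre slopes on $\partial N.$ At least one slope is not the meridian of the solid torus, and that fibration extends over $M.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Suppose there is no such surface, so that Lemma~\ref{lem:colouring} is available. We derive a contradiction from each alternative in Proposition~\ref{pro:cluster}, keeping its notation.

\medskip
\emph{Case 1: One tetrahedron.}
After an even relabelling, $\beta(q_1)\equiv 0\pmod 2.$ If $F_0$ were paired with $F_1$ and $F_2$ with $F_3,$ then $\sigma$ would be the only tetrahedron. Relabelling by a double transposition if necessary, we may therefore assume that $F_0$ and $F_1$ map to distinct faces.

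Lemma~\ref{lem:colouring} with $X=\{q_1\},$ followed by Lemma~\ref{lem:balance}, gives $\partial F_0+\partial F_1=0,$ that is,
\[
\partial(123)=\partial(023).
\]
By Lemma~\ref{lem:swap}, the edges $e_{12},e_{23},e_{13}$ are distinct, and the words of $123$ and $023$ differ by a transposition. These words have the same middle letter, so $e_{02}=e_{13}$ and $e_{03}=e_{12}.$ But then
\[
E_1=e_{01}+e_{23},\qquad E_2=2e_{13},\qquad E_3=2e_{12}
\]
are linearly independent, a contradiction.

\medskip
\emph{Case 2: Two tetrahedra.}
Reducing \eqref{eq:cluster} modulo 2 gives $\beta(q_i)+\beta(p_i)\equiv0$ for each $i.$ For $i=1,2,$ let $c_i$ be the colouring given by Lemma~\ref{lem:colouring} with $X=\{q_i,p_i\},$ and consider the colouring $(c_1,c_2)$ by $\Z_2\times\Z_2.$ Every 3--simplex other than $\sigma$ and $\tau$ is monochrome. A half of $q_1$ and a half of $q_2$ have exactly one member in common, so each of the four colours appears exactly once on $\sigma.$ The same holds for $\tau.$

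Give the vertices of $\tau$ new labels, letting $j'$ be opposite the 2--simplex that has the colour of $F_j.$ Define $F'_j$ and $e'_{ij}$ from these labels as before, so $F'_0=1'2'3'$ and so on. Then $\{F'_0,F'_i\}$ is a half of $p_i$ for $i=1,2,$ and hence also for $i=3.$ Thus $E'_i=e'_{0i}+e'_{jk}.$ Since the cyclic order $p_1,p_2,p_3$ is negative, the new labels disagree with the orientation of $\tau,$ and each $F'_j$ carries the opposite of the boundary orientation. Lemma~\ref{lem:balance} therefore gives
\begin{equation}\label{eq:match}
\partial F_j=\partial F'_j\qquad(j=0,1,2,3).
\end{equation}

Put $d_{ij}=e_{ij}-e'_{ij}.$ By \eqref{eq:match} and Lemma~\ref{lem:swap}(1), we have $d_{ij}+d_{jk}+d_{ik}=0$ for each 2--simplex $ijk.$ Add these equations for the two 2--simplices containing $ij,$ and subtract them for the other two. This leaves $2d_{ij}-2d_{kl}=0,$ so
\begin{equation}\label{eq:opposite}
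d_{ij}=d_{kl}\qquad\text{whenever }\{i,j,k,l\}=\{0,1,2,3\}.
\end{equation}

As there are more than two tetrahedra, some $F_j$ is not paired with $F'_j.$ Lemma~\ref{lem:swap}(2) applies to these two 2--simplices. Equations \eqref{eq:cluster}--\eqref{eq:opposite} are preserved if the same even permutation is applied to the labels of $\sigma$ and $\tau.$ We may therefore assume that $j=0$ and that the transposition fixes the side $23.$ Then there are distinct edges $a,b,c$ with
\[
e_{23}=e'_{23}=a,\qquad e_{13}=e'_{12}=b,\qquad e_{12}=e'_{13}=c.
\]
By \eqref{eq:opposite}, $d_{01}=d_{23}=0,$ and so $E_1=E'_1.$ Likewise $d_{02}=d_{13}=b-c,$ which forces $e_{02}=b$ and $e'_{02}=c.$ Hence $E_2=2b$ and $E'_2=2c,$ and the first equality in \eqref{eq:cluster} becomes
\[
(1-s)(a+e_{01})=2b-2sc.
\]
Comparing coefficients of $a$ gives $s=1.$ But then $b=c,$ a contradiction.
\end{proof}

\begin{rem}
Theorem~\ref{thm:cluster} needs no bound on the number of M\"obius faces of a tetrahedron, and none on the number of vertices. However, (W2) cannot be omitted. Cut a simplicial triangulation of any $M$ open along a face, and insert a ball made of two tetrahedra glued along three faces. The result satisfies (W1), and the edge solutions of the three new edges form a cluster.
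\end{rem}

\begin{thebibliography}{99}

\bibitem{Bur04} B.\,A. Burton, \emph{Face pairing graphs and 3-manifold enumeration}, J. Knot Theory Ramifications 13 (2004), 1057--1101; arXiv:math/0307382.

\bibitem{Bur07} B.\,A. Burton, \emph{Enumeration of non-orientable 3-manifolds using face pairing graphs and union-find}, Discrete Comput. Geom. 38 (2007), 527--571; arXiv:math/0604584.

\bibitem{Guo} Q. Guo, \emph{A counterexample to three conjectures of Luo}, arXiv:2610.13979 (2026).

\bibitem{KR} E. Kang and J.\,H. Rubinstein, \emph{Ideal triangulations of 3--manifolds I: spun normal surface theory}, Geom. Topol. Monogr. 7 (2004), 235--265; arXiv:math/0410541.

\bibitem{Luo11} F. Luo, \emph{Triangulated 3-manifolds: from Haken's normal surfaces to Thurston's algebraic equation}, Contemp. Math. 541 (2011), 183--204; arXiv:1003.4413.

\bibitem{Luo13} F. Luo, \emph{Volume optimization, normal surfaces and Thurston's equation on triangulated 3-manifolds}, J. Differential Geom. 93 (2013), 299--326; arXiv:0903.1138.

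\bibitem{LT} F. Luo and S. Tillmann, \emph{A new combinatorial class of 3--manifold triangulations}, arXiv:1312.5087 (2013).

\bibitem{Mat} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem{NZ} W.\,D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{Til} S. Tillmann, \emph{Normal surfaces in topologically finite 3-manifolds}, Enseign. Math. 54 (2008), 329--380; arXiv:math/0406271.

\bibitem{Tol} J.\,L. Tollefson, \emph{Normal surface $Q$-theory}, Pacific J. Math. 183 (1998), 359--374.

\end{thebibliography}

\end{document}
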